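\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}
{\Large\bf Lunar Laser Ranging and the Strong Equivalence Principle:\\
Composition, Self-Energy, and PPN $\beta$}

\vspace{0.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lunar ranges test the equivalence principle for composition and gravitational
self-energy together. The laboratory result used to separate the two is now six
times less accurate than the lunar test. Here the Earth--Moon composition term
is reconstructed from published Ti--Pt and Be--Al comparisons. Its uncertainty
falls from $1.4\times10^{-13}$ to $1.2\times10^{-14}$ for the two leading
dilaton charges, and to $2.2\times10^{-14}$ for any monotonic dependence on
atomic number. With the two dilaton charges, lunar ranging gives the Nordtvedt
parameter $\eta=(3.3\pm6.0)\times10^{-5}$. Combination with MESSENGER and
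Cassini gives $\eta=(-0.8\pm4.6)\times10^{-5}$ and
$\beta-1=(0.3\pm1.3)\times10^{-5}$. The best earlier uncertainties were
$7.2\times10^{-5}$ and $1.8\times10^{-5}$. The gain is small when a third
charge is left free.
\end{abstract}

\section{Introduction}

Lunar Laser Ranging (LLR) follows the Earth--Moon distance by timing light
returned from reflectors on the lunar surface. If the two bodies fell toward the
Sun at different rates, that distance would oscillate with the synodic month
\citep{Nordtvedt}. The Earth has more iron than the Moon and also more
gravitational self-energy per unit mass. A test of the strong equivalence
principle, which concerns the self-energy, therefore needs separate knowledge of
the effect of composition.

\citet{WTB} and \citet{WTBR} reported a fractional difference in acceleration of
$(-1.0\pm1.4)\times10^{-13}$. They subtracted a laboratory comparison of
Earth-like and Moon-like bodies \citep{Baessler,Adelberger} and found
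$\beta-1=(1.2\pm1.1)\times10^{-4}$ for the parametrized post-Newtonian (PPN)
nonlinearity parameter. The LLR uncertainty has since dropped to
$5\times10^{-14}$ \citep{Hofmann} and then to $2.4\times10^{-14}$
\citep{Biskupek}, while that of the laboratory comparison remains
$1.4\times10^{-13}$. The best published weak-field values now come from ranging
to MESSENGER at Mercury: $\eta=(-6.6\pm7.2)\times10^{-5}$ for the Nordtvedt
parameter and $\beta-1=(-1.6\pm1.8)\times10^{-5}$ \citep{Genova}.

LLR is reviewed by \citet{Murphy}. The interpretation of its equivalence
principle signal in scalar theories is discussed by \citet{DV} and
\citet{Viswanathan}. The closest earlier work is that of \citet{DD}, who derived
dilaton charges, estimated their Earth--Moon difference, and combined LLR with a
torsion balance to limit two couplings. \citet{Wagner} limited the same
couplings with laboratory pairs alone.

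This paper expresses the Earth--Moon composition term through pairs which have
been measured more accurately than the Earth-like and Moon-like pair. This is
done first with charges and then with an inequality that needs none. Improved
values of $\eta$ and $\beta$ follow. All inputs are published results, and no
ranges are refit. The lunar interior and $\dot G/G$ are not addressed.

\section{The Earth and Moon as test bodies}

\subsection{Current measurements}

To first order, write the ratio of gravitational to inertial mass of a body as
\begin{equation}
\frac{M_G}{M_I}=1+\sum_k f_k\,\epsilon_k+\eta\,\frac{U}{Mc^2}.
\label{ratio}
\end{equation}
Here $f_k$ is the mass fraction of element $k$, $\epsilon_k$ is the anomaly of
that element, and $U<0$ is the gravitational self-energy, which is negligible
for laboratory bodies. The $\epsilon_k$ are taken to be independent of the
attracting body until Section~\ref{secure}. The Earth-minus-Moon difference of
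$U/Mc^2$ is $-4.45\times10^{-10}$ \citep{WTB}, so LLR measures
\begin{equation}
\Delta=\Delta_C-4.45\times10^{-10}\,\eta,
\qquad
\Delta_C=\sum_k\left(f_k^{\rm Earth}-f_k^{\rm Moon}\right)\epsilon_k .
\label{llr}
\end{equation}

Table~\ref{data} lists the measurements. Their uncertainties are treated as
standard deviations of independent errors. The statistical and systematic errors
of MICROSCOPE are added in quadrature. The entry from \citet{Ross} is their
differential acceleration, $0.66\pm0.61$ fm\,s$^{-2}$, read as Be minus Al and
divided by the solar attraction of 5.9 mm\,s$^{-2}$. The weighted mean of the
two Be--Al entries is
\begin{equation}
\Delta_v=(4.2\pm8.1)\times10^{-14}.
\label{beal}
\end{equation}

\begin{table}[ht]
\centering
\caption{Published differences of $M_G/M_I$, in units of $10^{-14}$.}
\label{data}
\medskip
\begin{tabular}{lllcl}
\hline
Symbol & Pair & Attractor & Value & Reference\\
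\hline
$\Delta$   & Earth $-$ Moon           & Sun   & $-2.1\pm2.4$   & \citet{Biskupek}\\
$\Delta_C$ & Earth-like $-$ Moon-like & Sun   & $10\pm14$      & \citet{Adelberger}\\
$\Delta_u$ & Ti alloy $-$ Pt alloy    & Earth & $-0.15\pm0.27$ & \citet{Touboul}\\
$\Delta_v$ & Be $-$ Al                & Sun   & $11.2\pm10.3$  & \citet{Ross}\\
$\Delta_v$ & Be $-$ Al                & Earth & $-7\pm13$      & \citet{Wagner}\\
$\Delta_w$ & Be $-$ Ti                & Earth & $3\pm18$       & \citet{Wagner}\\
\hline
\end{tabular}
\end{table}

\subsection{Materials and charges}

Carrying a result from one material to another requires a hypothesis about the
$\epsilon_k$. The usual one is
\begin{equation}
\epsilon_k={\rm constant}+\sum_i D_i\,Q_i(k),
\label{charges}
\end{equation}
with unknown couplings $D_i$ and known charges $Q_i$. For atomic number $Z$,
mass number $A$, and atomic mass $\mu$ in mass units, put $I=(A-2Z)/A$ and
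$Y=Z(Z-1)/A^{4/3}$. Four charges are considered:
\begin{equation}
\begin{aligned}
Q_1&=-0.036\,A^{-1/3}-0.020\,I^2-1.4\times10^{-4}\,Y, &\qquad Q_3&=I,\\
Q_2&=(7.7\,Y-4.1\,I)\times10^{-4}, & Q_4&=A/\mu-1 .
\end{aligned}
\end{equation}
The first three are the charges of \citet{DD}, with constants dropped and their
prefactor $A/\mu$ set to one. $Q_1$ belongs to the mean light-quark mass and
$Q_2$ to the fine-structure constant. Those authors find these two to be
dominant. Couplings to the electron mass and the quark mass difference both
reduce to $Q_3$. The pair $Q_3,Q_4$ describes couplings to baryon and lepton
number when the small product $Q_3Q_4$ is neglected.

\begin{table}[ht]
\centering
\caption{Charges in units of $10^{-3}$ and adopted mass fractions. $A$ is the
mean for the natural isotopic mixture.}
\label{elements}
\medskip
\begin{tabular}{lrrrrrrcc}
\hline
 & $Z$ & $A$ & $Q_1$ & $Q_2$ & $Q_3$ & $Q_4$ & $f^{\rm Earth}$ & $f^{\rm Moon}$\\
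\hline
Be &  4 &   9.00 & $-17.644$ & 0.448 & 111.1 & $-1.352$ &       &      \\
O  &  8 &  16.00 & $-14.481$ & 1.070 &   0.0 & 0.317    & 0.302 & 0.444\\
Mg & 12 &  24.32 & $-12.691$ & 1.437 &  13.2 & 0.623    & 0.157 & 0.230\\
Al & 13 &  27.00 & $-12.297$ & 1.468 &  37.0 & 0.684    & 0.016 & 0.024\\
Si & 14 &  28.11 & $-12.138$ & 1.638 &   3.9 & 0.826    & 0.164 & 0.212\\
Ca & 20 &  40.12 & $-10.903$ & 2.129 &   3.0 & 0.938    & 0.017 & 0.025\\
Ti & 22 &  47.92 & $-10.417$ & 2.010 &  81.8 & 1.077    &       &      \\
V  & 23 &  51.00 & $-10.274$ & 2.020 &  98.0 & 1.100    &       &      \\
Fe & 26 &  55.91 & $ -9.938$ & 2.312 &  69.9 & 1.160    & 0.325 & 0.063\\
Ni & 28 &  58.76 & $ -9.767$ & 2.529 &  47.0 & 1.128    & 0.019 & 0.002\\
Rh & 45 & 103.00 & $ -8.573$ & 3.106 & 126.2 & 0.918    &       &      \\
Pt & 78 & 195.12 & $ -7.754$ & 4.004 & 200.5 & 0.183    &       &      \\
\hline
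\end{tabular}
\end{table}

Table~\ref{elements} gives the charges and compositions. The Earth is the bulk
model of \citet{McDonough}, normalized to its seven main elements. As in
\citet{DD}, the Moon is given the composition of the Earth's silicate part,
taken here from the same model. By mass, the MICROSCOPE alloys are 90\% Ti, 6\%
Al, 4\% V, and 90\% Pt, 10\% Rh. Mass-weighted sums give these differences of
$(Q_1,Q_2,Q_3,Q_4)$, in units of $10^{-3}$:
\begin{equation}
\begin{array}{llrrrrl}
\mbox{Earth $-$ Moon:}        & {\bf e}=( &  0.981, &  0.285, &  17.65, &  0.180 & ),\\
\mbox{Ti alloy $-$ Pt alloy:} & {\bf u}=( & -2.688, & -1.936, & -113.3, &  0.798 & ),\\
\mbox{Be $-$ Al:}             & {\bf v}=( & -5.347, & -1.020, &   74.1, & -2.036 & ),\\
\mbox{Be $-$ Ti:}             & {\bf w}=( & -7.227, & -1.562, &   29.3, & -2.429 & ).
\end{array}
\label{vectors}
\end{equation}
Under Eq.~(\ref{charges}), $\Delta_C={\bf D}\cdot{\bf e}$,
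$\Delta_u={\bf D}\cdot{\bf u}$, $\Delta_v={\bf D}\cdot{\bf v}$, and
$\Delta_w={\bf D}\cdot{\bf w}$.

\section{The composition term -- one pair made from others}

\subsection{Two charges}

Suppose that only $D_i$ and $D_j$ can be nonzero, and define
\begin{equation}
a=\frac{e_iv_j-e_jv_i}{u_iv_j-u_jv_i},
\qquad
b=\frac{u_ie_j-u_je_i}{u_iv_j-u_jv_i}.
\label{ab}
\end{equation}
The denominator is nonzero for all six choices of $i,j$. By Cramer's rule,
${\bf e}$ and $a{\bf u}+b{\bf v}$ agree in components $i$ and $j$. Taking the
scalar product with ${\bf D}$ gives
\begin{equation}
\Delta_C=a\,\Delta_u+b\,\Delta_v,
\qquad
\sigma_C^2=a^2\sigma_u^2+b^2\sigma_v^2 ,
\label{two}
\end{equation}
where each $\sigma$ is the corresponding uncertainty. This holds for couplings
of any size and sign, including those which cancel in MICROSCOPE.

For the leading dilaton charges $Q_1,Q_2$, the denominator is $-7.610$ and the
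numerators are 0.523 and 1.133, all in units of $10^{-6}$. Hence
\begin{equation}
\Delta_C=-0.069\,\Delta_u-0.149\,\Delta_v=(-0.61\pm1.20)\times10^{-14}.
\label{dc}
\end{equation}
The uncertainty is more than eleven times smaller than that of the direct
comparison. MICROSCOPE fixes one combination of the couplings almost exactly,
and Be--Al responds to the remaining one nearly seven times more strongly than
Earth--Moon does. Table~\ref{results} gives the other five choices. The largest
$\sigma_C$ is $1.6\times10^{-14}$.

\subsection{Monotonic dependence on atomic number}

A similar limit can be had without charges. Suppose only that $\epsilon_k$ is
nondecreasing, or nonincreasing, along the twelve elements of
Table~\ref{elements}. Then $\Delta_C$ lies between zero and
\begin{equation}
X=-0.215\,\Delta_v-4.65\,\Delta_u=(-0.2\pm2.2)\times10^{-14}.
\label{mono}
\end{equation}

To prove this, number the elements in order of $Z$ and put
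$d_k=\epsilon_{k+1}-\epsilon_k$ for $k=1,\dots,11$. The mass fractions of two
bodies differ by amounts $\delta f_k$ which sum to zero. Summation by parts
gives
\begin{equation}
\sum_k\delta f_k\,\epsilon_k=\sum_kS_k\,d_k,
\qquad
S_k=\sum_{l>k}\delta f_l .
\end{equation}
The $S_k$ for three pairs follow, each column being labeled by element $k$.
\begin{center}
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccccccccc}
\hline
 & Be & O & Mg & Al & Si & Ca & Ti & V & Fe & Ni & Rh\\
\hline
Earth $-$ Moon        & 0 & 0.142 & 0.215 & 0.223 & 0.271 & 0.279 & 0.279 & 0.279 & 0.017 & 0 & 0\\
Al $-$ Be             & 1 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\
Pt alloy $-$ Ti alloy & 0 & 0 & 0 & 0.06 & 0.06 & 0.06 & 0.96 & 1 & 1 & 1 & 0.90\\
\hline
\end{tabular}
\end{center}
Let $T_k$ be 0.215 times the second row plus 4.65 times the third, so that
$X=\sum_kT_kd_k$. Since $4.65\times0.06=0.279$, the first row satisfies
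$0\le S_k\le T_k$ in every column. If all $d_k\ge0$, multiplying by $d_k$ and
summing gives $0\le\Delta_C\le X$. If all $d_k\le0$, both inequalities reverse.
This completes the proof.

The argument depends on the 6\% of aluminum in the MICROSCOPE titanium alloy.
Without it, neither pair would be sensitive to the steps between Al and Ti.

\subsection{Additional charges}

When all four couplings are present, the right side of Eq.~(\ref{dc}) omits
\begin{equation}
R={\bf D}\cdot({\bf e}-a{\bf u}-b{\bf v})=(20.9\,D_3-0.068\,D_4)\times10^{-3}.
\end{equation}
Therefore $|R|\le0.19\,|u_3D_3|+0.09\,|u_4D_4|$. For $|R|$ to reach the
uncertainty in Eq.~(\ref{dc}), one of the extra charges must contribute more
than 15 standard deviations to the MICROSCOPE signal, and the other charges must
cancel that contribution.

Such a cancellation is possible, and it can be allowed for in the complete
dilaton model, where $D_1$, $D_2$, and $D_3$ are all free. In the first three
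components, ${\bf u}$, ${\bf v}$, and ${\bf w}$ are linearly independent.
Substitution from Eq.~(\ref{vectors}) confirms the unique expansion
${\bf e}=-0.0165\,{\bf u}+0.3735\,{\bf v}-0.406\,{\bf w}$. The same combination
of the measurements gives $\Delta_C=(0.3\pm7.9)\times10^{-14}$. Its weighted
mean with the direct comparison is
\begin{equation}
\Delta_C=(2.7\pm6.9)\times10^{-14}.
\end{equation}
In this case the composition uncertainty is reduced by only a factor of two.

\section{Tests of relativistic gravity}

\subsection{Motivation}

In conservative metric theories without preferred frames or locations,
\begin{equation}
\eta=4(\beta-1)-(\gamma-1),
\label{ppn}
\end{equation}
and general relativity has $\beta=\gamma=1$. Cosmological evolution can leave a
scalar field with small residual values of both terms \citep{DN}. The same field
may couple unequally to different materials, so $\Delta_C$ should be measured
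rather than set to zero. As in \citet{WTB}, Eq.~(\ref{ppn}) is applied to the
self-energy term after the composition term is removed.

The pulsar triple system limits the anomalous free fall of a neutron star to
about $2\times10^{-6}$ \citep{Voisin}. Converting that result to $\eta$ requires
a theory of strong fields. The comparisons below concern weak fields, with
$\beta$ and $\gamma$ independent.

\subsection{Equivalence principle}

Equation~(\ref{llr}) gives the lunar estimate and its uncertainty,
\begin{equation}
\eta_L=\frac{\Delta_C-\Delta}{4.45\times10^{-10}},
\qquad
\sigma_L=\frac{(\sigma_C^2+\sigma_\Delta^2)^{1/2}}{4.45\times10^{-10}} .
\label{etal}
\end{equation}
Insert Eq.~(\ref{dc}) and use the Cassini result
$\gamma-1=(2.1\pm2.3)\times10^{-5}$ \citep{Bertotti} in Eq.~(\ref{ppn}). Then
\begin{equation}
\eta_L=(3.3\pm6.0)\times10^{-5},
\qquad
\beta-1=(1.4\pm1.6)\times10^{-5}.
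\label{lunar}
\end{equation}
Subtracting the direct comparison from the same LLR result would give
$\sigma_L=32\times10^{-5}$, five times larger. Both uncertainties in
Eq.~(\ref{lunar}) are already below those from MESSENGER.

The MESSENGER value, $\eta_M\pm\sigma_M=(-6.6\pm7.2)\times10^{-5}$, comes from
different observations and differs from $\eta_L$ by 1.1 standard deviations. The
minimum-variance mean is $(1-W)\eta_L+W\eta_M$, with
$W=\sigma_L^2/(\sigma_L^2+\sigma_M^2)=0.41$. Its uncertainty follows from
$\sigma_\eta^{-2}=\sigma_L^{-2}+\sigma_M^{-2}$, and
$16\sigma_\beta^2=\sigma_\eta^2+\sigma_\gamma^2$. This gives the main result,
\begin{equation}
\eta=(-0.8\pm4.6)\times10^{-5},
\qquad
\beta-1=(0.3\pm1.3)\times10^{-5}.
\label{main}
\end{equation}
The uncertainties are smaller than those of \citet{Genova} by factors of 1.6 and
1.4. That of $\beta$ is more than eight times smaller than in \citet{WTBR}.

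\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4.5pt}
\caption{Results for each hypothesis on composition. $\Delta_C$ is in units of
$10^{-14}$ and the last three columns are in units of $10^{-5}$. The last two
columns include MESSENGER.}
\label{results}
\medskip
\begin{tabular}{lrrrrrr}
\hline
Hypothesis & $a$ & $b$ & $\Delta_C$ & $\eta_L$ & $\eta$ & $\beta-1$\\
\hline
$Q_1,Q_2$ & $-0.069$ & $-0.149$ & $-0.61\pm1.20$ & $3.3\pm6.0$ & $-0.8\pm4.6$ & $0.3\pm1.3$\\
$Q_1,Q_3$ & $-0.208$ & $-0.079$ & $-0.30\pm0.64$ & $4.0\pm5.6$ & $ 0.1\pm4.4$ & $0.5\pm1.2$\\
$Q_1,Q_4$ & $-0.106$ & $-0.130$ & $-0.53\pm1.05$ & $3.5\pm5.9$ & $-0.5\pm4.6$ & $0.4\pm1.3$\\
$Q_2,Q_3$ & $-0.151$ & $ 0.007$ & $ 0.05\pm0.07$ & $4.8\pm5.4$ & $ 0.7\pm4.3$ & $0.7\pm1.2$\\
$Q_2,Q_4$ & $-0.083$ & $-0.121$ & $-0.49\pm0.98$ & $3.6\pm5.8$ & $-0.4\pm4.5$ & $0.4\pm1.3$\\
$Q_3,Q_4$ & $-0.287$ & $-0.201$ & $-0.80\pm1.62$ & $2.9\pm6.5$ & $-1.4\pm4.8$ & $0.2\pm1.3$\\
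\hline
Monotonic     & & & $-0.2\pm2.2$ & $4.3\pm7.2$ & $-1.2\pm5.1$ & $ 0.2\pm1.4$\\
$Q_1,Q_2,Q_3$ & & & $ 2.7\pm6.9$ & $11\pm16$   & $-3.8\pm6.6$ & $-0.4\pm1.7$\\
\hline
$\Delta_C=0$ assumed & & & 0         & $4.7\pm5.4$ & $ 0.7\pm4.3$ & $ 0.7\pm1.2$\\
Direct comparison    & & & $10\pm14$ & $27\pm32$   & $-5.0\pm7.0$ & $-0.7\pm1.8$\\
\hline
\end{tabular}
\end{table}

Table~\ref{results} repeats the calculation for each hypothesis. Its last two
rows need nothing from Section~3 and show the choice available without it: either
assume that composition has no effect, or lose nearly all the weight of the lunar
result. Equations~(\ref{two}) and (\ref{mono}) recover most of that weight while
allowing a composition effect.

The monotonic row needs a comment. There $\Delta_C=\theta X$ for some unknown
$\theta$ between 0 and 1, and the row uses $\theta=1$. With $W$ held fixed, each
estimate is linear in $\theta$ and its uncertainty is convex in $\theta$. The
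extremes of the error intervals therefore occur at $\theta=0$ or 1. For
$\theta=0$ one finds $\eta_L=(4.7\pm5.4)\times10^{-5}$ and
$\eta=(-1.0\pm4.5)\times10^{-5}$. These intervals lie inside the tabulated ones,
which consequently cover every $\theta$.

The total Earth--Moon difference also improves slightly. Without LLR,
Eqs.~(\ref{llr}) and (\ref{dc}) and $\eta_M$ predict
$\Delta=(2.3\pm3.4)\times10^{-14}$. The weighted mean with the LLR value is
\begin{equation}
\Delta=(-0.6\pm2.0)\times10^{-14}.
\end{equation}
Unlike the LLR value itself, this relies on the two-charge hypothesis.

\subsection{How secure are the limits?}
\label{secure}

The following checks refer to the charges $Q_1,Q_2$ unless stated otherwise.

{\it Compositions.} In the units of Table~\ref{elements}, Eq.~(\ref{ab}) reads
$b=0.353\,e_2-0.254\,e_1$. Moving a mass fraction $\phi$ among the seven main
elements of either body changes $b$ by at most $0.72\,\phi$. The extreme case is
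an exchange of O and Fe. The change in $a$ is at most $0.41\,\phi$ and has
negligible effect. For $\phi=0.05$, which allows a Moon with 11\% iron, the
uncertainties remain within $6.4\times10^{-5}$ for $\eta_L$ and
$4.8\times10^{-5}$ for $\eta$. The 260 ppm of hydrogen in the Earth model
changes each component of ${\bf e}$ by less than 2\%.

{\it Attracting body.} For a single scalar field, the couplings toward the Sun
are a common factor $\rho$ times those toward the Earth. The factor is near one
when the composition-independent coupling dominates \citep{DD}. Using only the
solar Be--Al measurement gives $\Delta_C=a\rho\,\Delta_u+b\,\Delta_v^{\rm Sun}$.
For every $|\rho|\le10$ this yields $\eta_L=(1.0\pm6.4)\times10^{-5}$, with the
central value moving by less than $0.3\times10^{-5}$.

{\it The LLR solution.} \citet{Ke} obtain $\Delta=(0.9\pm3.2)\times10^{-14}$ from
residuals to the EPM21 ephemeris. Their ranges overlap those of
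\citet{Biskupek}, so the two results are not averaged. Substituting their value
gives a combined $\eta=(-5.1\pm5.2)\times10^{-5}$.

{\it Composition of the Sun.} The Sun has $U/Mc^2\approx-3.5\times10^{-6}$, so
$\sigma_M$ corresponds to $2.5\times10^{-10}$ in its $M_G/M_I$. Repeating the
expansions of Section~3 for hydrogen minus rock gives a composition uncertainty
of order $10^{-12}$ or less for two charges and $10^{-11}$ for three. The charge
formulas are rough for hydrogen, but the margin is wide. In the monotonic and
direct-comparison rows, smallness of the solar composition term is an additional
assumption of the last two columns.

{\it The MESSENGER solution.} That analysis made use of the Cassini constraint on
$\gamma$. A correlation $r$ between the two errors adds
$2Wr\sigma_M\sigma_\gamma$ to $16\sigma_\beta^2$. Even $r=1$ gives only
$\sigma_\beta=1.6\times10^{-5}$. The realism of uncertainties from planetary fits
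is debated \citep{Fienga}, and $\sigma_M$ is accepted here as published.
Equation~(\ref{lunar}) does not depend on it.

\section{Future improvements}

The main limitation is the need for a hypothesis about composition. According to
Table~\ref{elements}, the Earth--Moon difference is 0.28 times the difference
between iron-nickel and a mixture resembling magnesium silicate. Comparing those
materials toward the Sun at the $10^{-13}$ accuracy of \citet{Ross} would
determine $\Delta_C$ directly to about $3\times10^{-14}$.

With two charges, the lunar ranges are again the largest source of error. A
tenfold better LLR test would give uncertainties of $2.8\times10^{-5}$ for
$\eta_L$ and $0.9\times10^{-5}$ for $\beta$. Further progress would then need
better Be--Al data and a better value of $\gamma$.

\section{Summary}

The composition term in the lunar equivalence principle test can be reconstructed
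from existing Ti--Pt and Be--Al measurements. Its uncertainty is at most
$1.6\times10^{-14}$ for any two of four standard charges, and
$2.2\times10^{-14}$ for an arbitrary monotonic dependence on atomic number. The
direct comparison gives $1.4\times10^{-13}$.

For the two leading dilaton charges, the lunar test of self-energy becomes five
times more accurate and gives $\eta=(3.3\pm6.0)\times10^{-5}$. With MESSENGER and
Cassini, $\eta=(-0.8\pm4.6)\times10^{-5}$ and
$\beta-1=(0.3\pm1.3)\times10^{-5}$. These values agree with general relativity.
The gain over the best earlier weak-field limits is a factor of 1.4 to 1.6, and
it is conditional. It shrinks to less than 10\% with three free charges, and no
gain is claimed for an unrestricted dependence on composition.

\end{document}
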